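\documentclass[11pt]{article}
\usepackage{stmaryrd}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\loc}{\mathrm{loc}}
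\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Cyclic $\pi$-primary submodules and the torsion conjecture for elliptic curves with a $5$-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent We prove the torsion conjecture of Harris and Coates--Howson at $p=5$ for every elliptic curve $E$ over $\Q$ with a rational $5$-isogeny and good reduction at $5$. That is, for every abelian number field $F$, the dual Selmer group of $E$ over $F(E[5^\infty])$ is a torsion module over the Iwasawa algebra. No hypothesis is made on $\mu$-invariants. The proof rests on a replacement for the strong Nakayama lemma, which is false for nonsolvable groups. We show that torsionness does ascend from the cyclotomic $\Zp$-extension to every admissible pro-$p$ extension without $p$-torsion, provided that the cyclotomic $\pi$-primary submodule has at most one elementary factor, of any exponent. We verify this condition using the Ferrero--Washington theorem, Kato's zeta elements, and Vaserstein's theorem on $\mathrm{SL}_2(\Z[1/p])$.
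\end{abstract}

\section{Introduction}

In what follows, $p$ is an odd prime and $K$ is a finite extension of $\Qp$, with ring of integers $\Op$, uniformizer $\pi$ and residue field $k$. To an ordinary Galois representation and an admissible $p$-adic Lie extension $F_\infty/F$ with group $G$, one attaches a dual Selmer group. It is finitely generated over $\Op\ps{G}$, and most of its theory starts from the expectation that it is torsion. By the work of Howson \cite{Ho} and Venjakob \cite{Ve}, its $\pi$-primary submodule has an elementary representation $\bigoplus_{i=1}^s\Op\ps{G}/\pi^{a_i}$. Lim \cite{Lim} showed that torsionness, together with the elementary representation, is preserved by Tate duality and by sufficiently deep congruences. Those results carry torsionness from one representation to another. Here we use the elementary representation, more exactly the number $s$ of its factors, to carry torsionness from one field to a larger one.

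The basic case is that of an elliptic curve $E$ over a number field $F$ with good ordinary reduction above $p$, and $F_\infty=F(E[p^\infty])$. The \emph{torsion conjecture}, which goes back to Harris \cite{Har1} and was put in its present form by Coates and Howson \cite{CH}, asserts that the dual Selmer group $X(E/F_\infty)$ is torsion. It is a prerequisite for the $\mathrm{GL}_2$ main conjecture of \cite{CFKSV}. Harris's approach relied on a strong form of Nakayama's lemma, which Balister and Howson \cite{BH} showed to be false for nonsolvable groups (see also \cite{Har2}). For solvable uniform groups, torsionness ascends from the cyclotomic $\Zp$-extension $F^{\cyc}$ (see \cite{HV,HO}). For the division tower of a curve without complex multiplication, the only criterion we know of is that of \cite{CH}: if $G$ is pro-$p$ and $X(E/F^{\cyc})$ is torsion \emph{with $\mu$-invariant zero}, then $X(E/F_\infty)$ is torsion. The standard examples are the curves of conductor $11$ at $p=5$.

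Kato's theorem \cite{Ka} gives torsionness over the cyclotomic $\Zp$-extension of any abelian field, so for curves with a rational $p$-isogeny the $\mu$-invariant is the one remaining obstacle. Greenberg and Vatsal \cite{GV} show that it vanishes for the twists of one parity. The recent theorems of Geng--Zhai \cite{GZ} and Pa\c{s}ol--\c{T}urca\c{s} \cite{PT} concern primes which are large in terms of the curve. Lin and Yin \cite{LY,Y} have announced the vanishing, up to isogeny, over $\Q^{\cyc}$ at Eisenstein primes, also for quadratic twists. At $p=5$ and $F=\Q$, this would meet the criterion of \cite{CH} when the unramified isogeny character is even of order at most two; in general quartic twists are needed too. We do not use these preprints.

Our main result (Theorem \ref{division}) removes the obstacle for all curves with a $5$-isogeny.

\medskip\noindent
\emph{Let $E/\Q$ be an elliptic curve with a rational $5$-isogeny and good reduction at $5$, and let $F$ be an abelian number field. Then $X(E/F(E[5^\infty]))$ is a torsion module over the Iwasawa algebra of $\Gal(F(E[5^\infty])/F)$.}

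\medskip\noindent
The reduction is automatically ordinary, and infinitely many $j$-invariants occur. The result follows from Theorem \ref{admissible}, which applies to every residually reducible $5$-ordinary newform of weight two and level prime to $5$, and to every admissible pro-$5$ extension without $5$-torsion of an imaginary cyclic quartic field containing $\sqrt5$, such as $\Q(\mu_5)$. The same theorem holds for all odd $p$ over imaginary quadratic fields. One consequence is that the Mordell--Weil rank of $E$ over $F(E[5^n])$ is $O(5^{3n})$, while the degree grows like $5^{4n}$. We do not prove the torsion conjecture for $p\geq7$ or for irreducible $E[p]$, and we do not prove that the $\mu$-invariant vanishes.

The idea of the proof is to count elementary factors and ignore their exponents. Write $H=\Gal(F_\infty/F^{\cyc})$. We show that a module $M$ is torsion as soon as $M_H$ is torsion and $M_H(\pi)$ has at most one elementary factor; with two factors this fails. Up to a finite extension, the $5$-division tower of $E$ is a pro-$5$ extension of a cyclic quartic field, over which the cyclotomic Selmer group splits into four twists. By the Ferrero--Washington theorem, two of them contribute no factor and the other two contribute at most one each, as in \cite[\S5]{Gr} and \cite{GV}. The latter two are exactly the Teichm\"uller branches of a given parity of a single newform. An argument with modular symbols shows that, for a suitable lattice, at least one such branch has $\mu$-invariant zero. We cannot say which one, but at most one factor is left, and that suffices.

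This last step builds on earlier ideas. The use of modular symbols with $p$-power denominators to generate homology, and so to obtain nonvanishing modulo $p$, appears in the work of Kim and Sun \cite{KS}. The choice of the lattice coming from $X_1(N)$ follows Stevens \cite{St}. The use of the Ferrero--Washington theorem to control Kato's zeta elements at Eisenstein primes is due, for elliptic curves, to Wuthrich \cite{Wu}, following Coates and Sujatha \cite{CS}.

The paper is arranged as follows. Section \ref{algebra} contains the descent theorem. In Section \ref{arithmetic} we define the Selmer groups and prove what we need about modular symbols and zeta elements. The main theorems are proved in Section \ref{main}. Section \ref{misc} treats Mordell--Weil ranks and the $\pi$-primary submodule over $F_\infty$.

\section{Algebraic Preliminaries}\label{algebra}

In this section $G$ is a pro-$p$ $p$-adic Lie group without $p$-torsion, and $H$ is a closed normal subgroup with $\Ga=G/H\cong\Zp$.

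\subsection{Ranks and elementary representations}

The rings $\Op\ps{G}$ and $k\ps{G}$ are Noetherian without zero divisors \cite{Neu,AB}. Ranks are taken over their skew fields of fractions, and \emph{torsion} means rank zero. A module over the Iwasawa algebra of a general compact $p$-adic Lie group is called torsion if it is so for one, equivalently every, open pro-$p$ subgroup without $p$-torsion.

Let $M$ be a finitely generated $\Op\ps{G}$-module and $M(\pi)$ its $\pi$-primary submodule. By \cite{Ho,Ve}, there is a map from $M(\pi)$ to a unique module $\bigoplus_{i=1}^s\Op\ps{G}/\pi^{a_i}$, with all $a_i\geq1$, whose kernel and cokernel are pseudo-null. We write $s_G(M)=s$ and $\mu_G(M)=\sum a_i$. The case $n=1$ of \cite[Lemma 2.4.1]{Lim} reads
\begin{equation}\label{count}
 \rank_{k\ps{G}}(M/\pi)=\rank_{\Op\ps{G}}(M)+s_G(M).
\end{equation}

\begin{lem}\label{small}
Let $N$ be a finitely generated $\Op\ps{G}$-module such that $N_H/\pi$ is finite. Then $N$ is finitely generated over $\Op\ps{H}$, the groups $H_i(H,N)$ are finitely generated over $\Op$, and $N$ is torsion with $\mu_G(N)=0$.
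\end{lem}

\begin{proof}
The first claim is the topological Nakayama lemma for the pro-$p$ group $H$. Since $\Op\ps{H}$ is Noetherian, $N$ then has a resolution by finitely generated free $\Op\ps{H}$-modules, which gives the second claim. The module $N/\pi$ contains no copy of $k\ps{G}$, because the latter is not finitely generated over $k\ps{H}$. So $N/\pi$ has rank zero, and (\ref{count}) gives the last claim.
\end{proof}

\subsection{A descent theorem}

\begin{thm}\label{descent}
For every finitely generated $\Op\ps{G}$-module $M$, we have
\[
 \rank_{\Op\ps{G}}(M)\leq\rank_{\Op\ps{\Ga}}(M_H)+\max\{s_\Ga(M_H)-1,\,0\}.
\]
In particular, if $M_H$ is torsion and $s_\Ga(M_H)\leq1$, then $M$ is torsion.
\end{thm}

\begin{proof}
Put $t=\rank_{\Op\ps{\Ga}}(M_H)$, $s=s_\Ga(M_H)$ and $n=t+s$. By (\ref{count}), $M_H/\pi$ has rank $n$ over $k\ps{\Ga}$. Choose $n$ elements of $M$ whose images generate a submodule of finite index in $M_H/\pi$. They define a map $\varphi:\Op\ps{G}^n\to M$ whose cokernel $N$ satisfies the hypothesis of Lemma \ref{small}. Hence $\rank_{\Op\ps{G}}(M)\leq n$. It remains to show that equality forces $s=0$.

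Suppose that $M$ has rank $n$. Then $\ker\varphi$ is a torsion submodule of a free module, so it is zero. Taking $H$-homology of $0\to\Op\ps{G}^n\to M\to N\to0$ gives an exact sequence
\[
 H_1(H,N)\lra\Op\ps{\Ga}^n\lra M_H.
\]
The first term is finitely generated over $\Op$. Therefore $t\geq n$, that is, $s=0$.
\end{proof}

\begin{remark}\label{sharp}
The bound $s_\Ga(M_H)\leq1$ cannot be relaxed, by an example of the kind given in \cite{BH}. Let $p\geq5$, let $H$ be the pro-$p$ Iwahori subgroup of $\mathrm{SL}_2(\Zp)$, and let $G=H\times\Ga$. The kernel $M$ of $\Zp\ps{G}\to\Zp\ps{\Ga}$ has rank one, while $M_H\cong H^{\mathrm{ab}}\ot\Zp\ps{\Ga}\cong(\Zp\ps{\Ga}/p)^2$.
\end{remark}

\section{Arithmetic Preliminaries}\label{arithmetic}

Fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$. Let $\kappa$ be the cyclotomic character, $\om$ the Teichm\"uller character, and $c$ complex conjugation. We identify characters with values in $k^\times$ with their Teichm\"uller lifts. We enlarge $K$ whenever convenient; this changes neither ranks nor numbers of elementary factors.

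Let $f=\sum a_nq^n$ be a normalized newform of weight two on $\Ga_1(N)$ with character $\varepsilon$. We always assume that $p\nmid N$ and $a_p\in\Op^\times$. Let $V_f$ be the representation over $K$ on which an arithmetic Frobenius at $\ell\nmid Np$ has trace $a_\ell$. It has a unique $\Gal(\bar\Q_p/\Qp)$-stable line with unramified quotient, and inertia acts on this line by $\kappa$.

We call $V$ an \emph{Eisenstein representation} if $V=V_f\ot\om^i$ for such an $f$ and some $i$, and the semisimplified reduction of $V$ is a sum of two characters. This class is stable under twisting by Dirichlet characters that are at most tamely ramified at $p$. A \emph{quotient module} of $V$ is the quotient $A$ of $V$ by a Galois-stable lattice. We write $A_p\subseteq A$ for the image of the distinguished line. Then $(A,A_p)$ is a datum in the sense of \cite[Section 3]{Lim}.

The two residual characters of $V$ have opposite parity and differ on inertia at $p$. We denote by $\chi_V$ the one whose restriction at $p$ gives the action on $(A/A_p)[\pi]$, and by $\chi_V'$ the other. Note that $\chi_{V\ot\theta}=\chi_V\bar\theta$, where $\bar\theta$ is the reduction of $\theta$.

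\subsection{Selmer groups}

An extension $F_\infty$ of a number field $F$ is \emph{admissible} if it is a $p$-adic Lie extension which contains $F^{\cyc}$ and is unramified outside a finite set. Let $S$ be a finite set of places of $\Q$ which contains $p$, $\infty$ and all primes ramified in the fields and modules under discussion. For a subfield $\F$ of the maximal extension $\Q_S$ of $\Q$ unramified outside $S$, put $G_S(\F)=\Gal(\Q_S/\F)$. For $\F\supseteq\Q^{\cyc}$, set
\[
 S(A/\F)=\ker\Big(H^1(G_S(\F),A)\lra\prod_{w|S}H^1(\F_w,D_w)\Big),
\]
where $D_w=A/A_p$ if $w|p$ and $D_w=A$ otherwise. This is the strict Selmer group of \cite{Lim}. Its Pontryagin dual is denoted $X(A/\F)$. When $A=E[p^\infty]$ for an elliptic curve $E$, it is the classical Selmer group by \cite{CG}, and we write $X(E/\F)$ for the dual.

\begin{lem}\label{formal}
Let $A$ be a quotient module of an Eisenstein representation $V$.
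\begin{enumerate}
\item[$(a)$] Let $F_\infty/F$ be admissible and $H=\Gal(F_\infty/F^{\cyc})$. The kernel and cokernel of $X(A/F_\infty)_H\to X(A/F^{\cyc})$ are finitely generated over $\Op$.
\item[$(b)$] Whether $X(A/F_\infty)$ is torsion depends only on $V$.
\item[$(c)$] If $\F\supseteq\Q^{\cyc}$ and $\F'/\F$ is finite Galois with group $\Delta$, then $|\Delta|$ kills the kernel and cokernel of $S(A/\F)\to S(A/\F')^\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
By inflation--restriction and the snake lemma, the kernel and cokernel of $S(A/F^{\cyc})\to S(A/F_\infty)^H$ are built from subquotients of $H^i(H,A(F_\infty))$ for $i=1,2$ and of the groups $H^1(H_w,D_w(F_{\infty,w}))$. Here $w$ runs through the finitely many finite primes of $F^{\cyc}$ above $S$, and $H_w$ is a decomposition group. These cohomology groups of compact $p$-adic Lie groups are cofinitely generated over $\Op$, which proves (a). Any two quotient modules of $V$ admit maps in both directions whose composites are a power of $\pi$, which proves (b). Statement (c) follows from corestriction.
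\end{proof}

\subsection{The Ferrero--Washington theorem}

For a character $\chi:G_S(\Q)\to k^\times$, put $d(\chi)=1$ if $\chi$ is odd and $d(\chi)=0$ if $\chi$ is even. Let $\Q_n$ be the layer of degree $p^n$ in $\Q^{\cyc}$.

\begin{lem}\label{FW}
\begin{enumerate}
\item[$(a)$] Only finitely many classes in $H^1(G_S(\Q^{\cyc}),k(\chi))$ are trivial at the prime above $p$.
\item[$(b)$] The dimension of $H^2(G_S(\Q_n),k(\chi))$ is bounded, and that of $H^1(G_S(\Q_n),k(\chi))$ is $d(\chi)p^n+O(1)$.
\item[$(c)$] $H^1(G_S(\Q^{\cyc}),k(\chi))$ has corank $d(\chi)$ over $k\ps{\Ga}$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $\Q(\chi)$ cut out by $\chi$ is abelian of degree prime to $p$. By \cite{FW}, the class groups of the fields $\Q(\chi)\Q_n$ have bounded $p$-rank. These fields have boundedly many primes above $S$, and tame inertia is procyclic. Hence the classes in $H^1(G_S(\Q_n),k(\chi))$ that are trivial at $p$ form a space of bounded dimension. Passing to the limit gives (a). The same bound for $\chi^{-1}\om$ and Poitou--Tate duality bound $H^2$. Tate's Euler characteristic formula then gives the rest of (b). Finally, restriction from $\Q_n$ to the $\Gal(\Q^{\cyc}/\Q_n)$-invariants of $H^1(G_S(\Q^{\cyc}),k(\chi))$ is surjective with kernel of dimension at most one. So (b) implies (c).
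\end{proof}

Let $\La=\Op\ps{\Gal(\Q(\mu_{p^\infty})/\Q)}$. This is a product of $p-1$ copies of $\Op\ps{\Ga}$, the \emph{branches}, indexed by the characters $\om^i$. Let $\p_i$ be the height one prime containing $\pi$ on the $i$th branch. Then $\La_{\p_i}$ is a discrete valuation ring with uniformizer $\pi$. For a finitely generated $\Op$-module $M$ with continuous $G_S(\Q)$-action, put
\[
 \bH^q(M)=\varprojlim_nH^q\big(G_S(\Q(\mu_{p^n})),M\big).
\]
Define $\bH^q_{\loc}$ in the same way from the fields $\Qp(\mu_{p^n})$. One has $\bH^0(M)=0$. For a sign $\delta$, let $M^\delta$ be the part of $M$ on which $c$ acts by $\delta$.

\begin{cor}\label{finite}
Let $M$ be a finite $\Op[G_S(\Q)]$-module whose composition factors are characters, and put $\delta=-(-1)^i$. Then $\bH^2(M)_{\p_i}=0$ and $\length\bH^1(M)_{\p_i}=\length_{\Op}M^\delta$.
\end{cor}

\begin{proof}
By induction on the length, we may take $M=k(\chi)$. The $i$th branch of $\bH^q(M)$ is $\varprojlim H^q(G_S(\Q_n),k(\chi\om^{-i}))$. For $q=2$ it is finite by Lemma \ref{FW}(b). For $q=1$, its coinvariants at level $n$ embed in $H^1(G_S(\Q_n),k(\chi\om^{-i}))$, with cokernel contained in that finite group. So its $k\ps{\Ga}$-rank is $d(\chi\om^{-i})=\dim_kM^\delta$.
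\end{proof}

\subsection{Modular symbols}

Assume that $\mu_N\subseteq K$, and put $\Op_0=\Op\cap\bar\Q$. Let $\xi_f=2\pi\sqrt{-1}\,f(z)\,dz$, where for once $\pi$ is the real number. By the $q$-expansion principle, $\xi_f$ is a primitive element of $H^0(X_1(N)_{\Op},\Omega^1)$. Let $\gamma_f^\pm$ generate the $\pm$-part of the $f$-eigenspace of $H^1(X_1(N)(\C),\Op_0)$. Define the periods $\Omega_f^\pm$ and the modular symbols $\la^\pm$ by
\[
 [\xi_f]=\Omega_f^+\gamma_f^++\Omega_f^-\gamma_f^-,\qquad
 \la^\pm(r)=\frac1{2\Omega_f^\pm}\Big(\int_\infty^r\xi_f\pm\int_\infty^{-r}\xi_f\Big)\quad(r\in\mathbb{P}^1(\Q)).
\]
By the Manin--Drinfeld theorem, these values lie in $K$ and have bounded denominators. They need not be integral. The classes $\gamma_f^\pm$ are primitive, and the paths from $\infty$ to $g\infty$ with $g\in\Ga_1(N)$ generate $H_1(X_1(N)(\C),\Z)$. Hence, for each sign,
\begin{equation}\label{unit}
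 \la^\pm(g\infty)\in\Op^\times\quad\text{for some }g\in\Ga_1(N).
\end{equation}
Each of $\la=\la^\pm$ is invariant under translation by $\Z$. If $h\in\Ga_0(N)$ has lower right entry $d$, then
\begin{equation}\label{relations}
 \la(hr)-\la(h\infty)=\varepsilon(d)\la(r),\qquad
 a_p\la(r)=\sum_{b=0}^{p-1}\la\Big(\frac{r+b}p\Big)+\varepsilon(p)\la(pr).
\end{equation}
Let $\al$ be the unit root of $x^2-a_px+\varepsilon(p)p$, and let $\beta$ be the unit $\varepsilon(p)/\al$. As in \cite{MTT}, the formula
\[
 \nu_f^\pm(a+p^n\Zp)=\al^{-n}\big(\la^\pm(a/p^n)-\beta\la^\pm(a/p^{n-1})\big)\qquad(n\geq1,\ p\nmid a)
\]
defines a bounded measure on $\Zp^\times$. We view it as an element of $\La\ot K$, supported on the branches with $(-1)^i=\pm1$.

We shall use the following theorem of Vaserstein \cite{Va} (see also \cite{Lie}): the group
\[
 \widetilde\Ga=\Big\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(\Z[1/p])\ :\ a-1,\ c,\ d-1\in N\Z[1/p]\Big\}
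\]
is generated by the upper and lower triangular unipotent matrices which it contains. The next proposition needs no hypothesis on the residual representation.

\begin{prop}\label{measure}
Neither $\nu_f^+$ nor $\nu_f^-$ belongs to $\pi\La$.
\end{prop}

\begin{proof}
Suppose that $\nu_f^\pm\in\pi\La$ for one sign. Let $\la$ be the corresponding symbol, now regarded as taking values in the $\Op$-module $K/\pi\Op$, and put $m=\la(0)$. By induction on $n$, we have
\begin{equation}\label{radial}
 \la(r)=\beta^nm\quad\text{if }r\in\Z[1/p]\text{ has exact denominator }p^n.
\end{equation}
The Hecke relation in (\ref{relations}) at $r=0$ now gives $a_pm=(1+(p-1)\beta+\varepsilon(p))m$. Since $a_p=\al+p\beta$ and $\varepsilon(p)=\al\beta$, this says that $(\al-1)(\beta-1)m=0$. It follows that
\begin{equation}\label{split}
 \al^j\beta^{-i}m=(\al^j+\beta^{-i}-1)m\qquad(i,j\in\Z).
\end{equation}

For $g\in\widetilde\Ga$, let $j=j(g)$ and $i=i(g)$ be the least $p$-adic valuation of an entry in the first and in the second column of $g$, respectively. After division by $p^j$, the first column of $g$ is the first column of some $h\in\Ga_0(N)$. The lower right entry of $h$ is congruent to $p^j$ modulo $N$, and
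\[
 h^{-1}g=\begin{pmatrix}p^j&u\\0&p^{-j}\end{pmatrix},\qquad u\in\Z[1/p],\qquad i=\min\{\ord_p(u),-j\}.
\]
Thus $g\infty=h\infty$ and $g0=h(p^ju)$, where $p^ju$ has exact denominator $p^{-i-j}$. By (\ref{relations}) and (\ref{radial}),
\[
 \la(g0)-\la(g\infty)=\varepsilon(p)^j\beta^{-i-j}m=\al^j\beta^{-i}m.
\]
By (\ref{split}), we may rewrite this as
\[
 \la(g\infty)+\al^{j(g)}m=\la(g0)+(1-\beta^{-i(g)})m.
\]
The left side depends only on the first column of $g$, and the right side only on the second. Their common value is therefore unchanged when $g$ is multiplied on the right by an upper or lower unipotent element of $\widetilde\Ga$. By Vaserstein's theorem it is constant, and at $g=1$ it equals $m$. For $g\in\Ga_1(N)$ we have $j(g)=0$, and so $\la(g\infty)=0$ in $K/\pi\Op$. This contradicts (\ref{unit}).
\end{proof}

Let $f^*=\sum\bar a_nq^n$ be the dual newform. It is again ordinary, as $\bar a_p=\varepsilon(p)^{-1}a_p$.

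\begin{lem}\label{dual}
The ratios $\Omega_f^\pm/\Omega_{f^*}^\pm$ are units of $\Op_0$.
\end{lem}

\begin{proof}
The involution $w:z\mapsto-1/(Nz)$ is an automorphism of $X_1(N)_{\Op}$, and $w^*\xi_f$ is an algebraic multiple of $\xi_{f^*}$. Both differentials are primitive, so the multiplier is a unit. Since $w$ commutes with $z\mapsto-\bar z$, the class $w^*\gamma_f^\pm$ is proportional to $\gamma_{f^*}^\pm$. These classes are also primitive, and the lemma follows.
\end{proof}

\subsection{Zeta elements}

Let $W_f$ be the $f$-eigenspace of $H^1(X_1(N)_{\bar\Q},K)$, with the conventions of \cite{Ka}. It is Kato's $V_{F_\la}(f)$, with scalars extended to $K$, and it is dual to $V_f$. It has an unramified $\Gal(\bar\Q_p/\Qp)$-stable line $W'$. For a stable lattice $T\subseteq W_f$, put
\[
 T'=T\cap W',\qquad T''=T/T',\qquad A_T=\Hom_{\Op}(T,K/\Op).
\]
Then $A_T$ is a quotient module of $V_f$ with $(A_T)_p=\Hom_{\Op}(T'',K/\Op)$. Let $P(T)$ be the cokernel of $\bH^1_{\loc}(T'(2))\to\bH^1_{\loc}(T(2))$. Poitou--Tate duality gives an exact sequence (compare \cite[17.13]{Ka})
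\begin{equation}\label{PT}
 \bH^1(T(2))\lra P(T)\lra X\big(A_T(-1)/\Q(\mu_{p^\infty})\big)\lra\bH^2(T(2)).
\end{equation}
If $U$ is a lattice in a local representation such that $U(1)$ is unramified, put
\[
 D(U)=\big(U(1)\ot_{\Zp}\widehat{\Z}_p^{\mathrm{ur}}\big)^{\Gal(\bar\Q_p/\Qp)}.
\]
This is a lattice in $D_{\mathrm{dR}}(U\ot K)$. We say that $\xi\in K\xi_f\subseteq D_{\mathrm{dR}}(W_f)$ is \emph{good for $T$} if its image in $D_{\mathrm{dR}}(T''\ot K)$ generates $D(T'')$. Such a $\xi$ is unique up to a unit, and we take it to be an algebraic multiple of $\xi_f$.

The next theorem collects the results of Kato that we use. None of them needs a hypothesis on the image of Galois.

\begin{thm}[Kato]\label{kato}
Let $T\subseteq W_f$ be a stable lattice.
\begin{enumerate}
\item[$(a)$] $\bH^1(T)$ is torsion-free of rank one over $\La$, and $X(A_T/\Q(\mu_{p^\infty}))$ is torsion.
\item[$(b)$] There is a $K$-linear map $z:W_f\to\bH^1(T)\ot K$, independent of $T$, with $z(c\gamma)=-c\,z(\gamma)$. There is a stable lattice $T_0$ such that $z(T_0)\subseteq\bH^1(T_0)_{\p}$ for every height one prime $\p$ of $\La$.
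\item[$(c)$] Let $\xi$ be good for $T$, and write $[\xi]=\Omega_+\gamma_f^++\Omega_-\gamma_f^-$. There is an injective $\La$-linear map $P(T)\to\La$ with finite cokernel which, after inverting $p$, sends the image of $z(\gamma_f^++\gamma_f^-)(2)$ to the element $\mathcal{L}\in\La\ot K$ satisfying
\[
 \mathcal{L}(\kappa\psi^{-1})=\frac{p^n}{\al_*^n\,\tau(\psi)}\cdot\frac{L(f^*,\psi,1)}{\Omega_{\psi(-1)}}
\]
for all $\psi$ of conductor $p^n>1$. Here $\al_*$ is the unit root for $f^*$, and $\tau(\psi)$ is the Gauss sum.
\end{enumerate}
\end{thm}

\begin{proof}
In \cite{Ka}, see Theorems 12.4(2) and 17.4(1) for (a), and Theorems 12.5(1) and 12.6 for (b). For (c), see Theorems 16.2 and 16.6 and Proposition 17.11.
\end{proof}

\begin{lem}\label{integral}
Suppose that $V_f$ is Eisenstein. For every stable lattice $T\subseteq W_f$ and every $i$, we have $\bH^2(T)_{\p_i}=0$ and $z(T)\subseteq\bH^1(T)_{\p_i}$.
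\end{lem}

\begin{proof}
Write $\p=\p_i$ and $\delta=-(-1)^i$. Since $\bH^2(T)/\pi$ embeds in $\bH^2(T/\pi)$, the first claim follows from Corollary \ref{finite} and Nakayama's lemma.

Let $T_1\subseteq T_2$ be stable lattices, and write $T_1^\delta=\pi^aT_2^\delta$. By the first claim, the sequence
\[
 0\lra\bH^1(T_1)_\p\lra\bH^1(T_2)_\p\lra\bH^1(T_2/T_1)_\p\lra0
\]
is exact. Its last term has length $a$ by Corollary \ref{finite}, and its middle term is free of rank one. Hence $\bH^1(T_1)_\p=\pi^a\bH^1(T_2)_\p$. On the other hand, the relation $z(c\gamma)=-c\,z(\gamma)$ shows that the image of $z(\gamma)$ at $\p$ depends only on the $\delta$-component of $\gamma$. So $z(T_1)=\pi^az(T_2)$ at $\p$. The second claim therefore holds for $T_1$ if and only if it holds for $T_2$. It holds for $T_0$, hence for $T_0\cap T$, and hence for $T$.
\end{proof}

\begin{lem}\label{manin}
Let $T=W_f\cap H^1(X_1(N)_{\bar\Q},\Op)$. If $\xi$ is good for $T$, then $\xi\in\Op\xi_f$.
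\end{lem}

\begin{proof}
Let $\mathcal{J}$ be the $p$-divisible group over $\Zp$ of the Jacobian of $X_1(N)$, and let $e$ be the ordinary idempotent of the Hecke operator at $p$. By the Eichler--Shimura relation, $e\mathcal{J}$ is an extension of an \'etale group by a multiplicative group $\mathcal{J}^m$. Thus the cotangent space of $\mathcal{J}^m$ over $\Op$ is $eH^0(X_1(N)_{\Op},\Omega^1)$. Put $U=\Hom(T_p\mathcal{J}^m,\Op)$. The comparison isomorphism identifies this cotangent space with $D(U)$. Indeed, this can be checked over $\widehat{\Z}_p^{\mathrm{ur}}$, where $\mathcal{J}^m$ is a product of copies of $\mu_{p^\infty}$.

The restriction map $H^1(X_1(N)_{\bar\Q},\Op)\to U$ kills $T'$, since inertia acts on $U$ by $\kappa^{-1}$. It therefore induces $T''\to U$, and so a map
\[
 D(T'')\lra D(U)=eH^0(X_1(N)_{\Op},\Omega^1).
\]
As $e\xi=\xi$, this map sends the image of $\xi$ to $\xi$ itself. Hence $\xi$ is integral. Since $\xi_f$ is primitive, $\xi\in\Op\xi_f$.
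\end{proof}

\section{Torsionness of dual Selmer groups}\label{main}

\subsection{The cyclotomic extension}

Let $A$ be a quotient module of an Eisenstein representation $V$. By Theorem \ref{kato}(a), $X(A/\Q^{\cyc})$ is torsion. We abbreviate
\[
 s(A)=s_\Ga\big(X(A/\Q^{\cyc})\big)=\corank_{k\ps{\Ga}}S(A/\Q^{\cyc})[\pi].
\]
For elliptic curves, the next proposition is contained in \cite[\S5]{Gr} and \cite{GV}.

\begin{prop}\label{parity}
We have $s(A)\leq1$. If $\chi_V$ is odd, then $s(A)=0$.
\end{prop}

\begin{proof}
Write $H^1(-)$ for $H^1(G_S(\Q^{\cyc}),-)$ and $H^1_p(-)$ for the local cohomology at the unique prime of $\Q^{\cyc}$ above $p$. Let $R$ be the kernel of $H^1(A[\pi])\to H^1_p((A/A_p)[\pi])$. The map $H^1(A[\pi])\to H^1(A)[\pi]$ is surjective, and the map $H^1_p((A/A_p)[\pi])\to H^1_p(A/A_p)$ has finite kernel. Hence $s(A)\leq\corank R$. Exactly one of $\chi_V,\chi_V'$ is odd, so $H^1(A[\pi])$ has corank at most one by Lemma \ref{FW}(c). This proves the first claim.

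Now let $\chi_V$ be odd, so that $H^1(k(\chi_V'))$ is finite. We show that $R$ is finite. Suppose first that $k(\chi_V)$ is a submodule of $A[\pi]$. It maps isomorphically onto $(A/A_p)[\pi]$, and the image of $H^1(k(\chi_V))$ has finite index in $H^1(A[\pi])$. A class of $H^1(k(\chi_V))$ which lands in $R$ is trivial at $p$, so Lemma \ref{FW}(a) applies. Otherwise $k(\chi_V')$ is a submodule, and it must equal $A_p[\pi]$. Then $R$ maps with finite kernel to the classes of $H^1(k(\chi_V))$ that are trivial at $p$, and Lemma \ref{FW}(a) applies again.
\end{proof}

\begin{prop}\label{branch}
Suppose that $V_f$ is Eisenstein. Then $V_f$ has a quotient module $B$ such that $s(B\ot\om^i)=0$ for at least one even $i$ and for at least one odd $i$.
\end{prop}

\begin{proof}
Take $T$ as in Lemma \ref{manin} and $B=A_T$. A good differential for $T$ has the form $\xi=b\,\xi_f$ with $b\in\Op_0$, so $\Omega_\pm=b\,\Omega_f^\pm$ in Theorem \ref{kato}(c). For $\psi$ of conductor $p^n>1$ and sign $\pm$, we have
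\[
 \int\psi^{-1}\,d\nu_{f^*}^\pm=\al_*^{-n}\,\tau(\psi^{-1})\,\frac{L(f^*,\psi,1)}{\Omega^\pm_{f^*}},\qquad\tau(\psi)\tau(\psi^{-1})=\pm p^n.
\]
Comparing with Theorem \ref{kato}(c) and using Lemma \ref{dual}, we find that the twist of $\mathcal{L}$ by $\kappa$ is $b^{-1}(u_+\nu_{f^*}^++u_-\nu_{f^*}^-)$, with $u_\pm\in\Op^\times$. Twisting by $\kappa$ shifts the index of the branches by one. By Proposition \ref{measure} for $f^*$, there is therefore an $i$ of each parity for which $\mathcal{L}$ has valuation at most zero at $\p_i$.

Fix such an $i$. Since $\gamma_f^++\gamma_f^-\in T$, Lemma \ref{integral} and a Tate twist show that $z(\gamma_f^++\gamma_f^-)(2)$ lies in $\bH^1(T(2))_{\p_i}$ and that $\bH^2(T(2))_{\p_i}=0$. By Theorem \ref{kato}(c), the image of this element in $P(T)_{\p_i}\cong\La_{\p_i}$ is $\mathcal{L}$, which must then be a unit. So the first map in (\ref{PT}) is surjective at $\p_i$, and
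\[
 X\big(B(-1)/\Q(\mu_{p^\infty})\big)_{\p_i}=0.
\]
Up to a twist by a character of $\Ga$, the $i$th branch of $X(B(-1)/\Q(\mu_{p^\infty}))$ is $X(B\ot\om^{i-1}/\Q^{\cyc})$. Hence $s(B\ot\om^{i-1})=0$.
\end{proof}

\subsection{Admissible extensions}

We come to the first main theorem. No relation between $V$ and $F_\infty$ is assumed.

\begin{thm}\label{admissible}
Let $V$ be an Eisenstein representation. Suppose that either
\begin{enumerate}
\item[$(i)$] $L$ is an imaginary quadratic field, or
\item[$(ii)$] $p=5$ and $L$ is an imaginary cyclic quartic field containing $\sqrt5$.
\end{enumerate}
Let $F_\infty/L$ be an admissible extension whose Galois group $G$ is pro-$p$ without $p$-torsion. Then $X(A/F_\infty)$ is a torsion $\Op\ps{G}$-module for every quotient module $A$ of $V$.
\end{thm}

\begin{proof}
By Lemma \ref{formal}(b), it is enough to treat one $A$. Let $\eta$ generate the character group of $\Gal(L/\Q)$. It is odd, and its order is prime to $p$. By Lemma \ref{formal}(c),
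\[
 X(A/L^{\cyc})\cong\bigoplus_{j=0}^{[L:\Q]-1}X(A\ot\eta^j/\Q^{\cyc}).
\]
This module is torsion. By Lemma \ref{formal}(a), the module $X(A/F_\infty)_H$ is torsion too, with $\sum_js(A\ot\eta^j)$ elementary factors. By Theorem \ref{descent}, it suffices to choose $A$ so that
\begin{equation}\label{one}
 \sum_js(A\ot\eta^j)\leq1.
\end{equation}

In case (i), one of $\chi_V,\chi_V\eta$ is odd. So (\ref{one}) holds for every $A$ by Proposition \ref{parity}.

In case (ii), $\eta^2$ is the character of $\Q(\sqrt5)$, that is, $\eta^2=\om^2$. Choose $j\in\{0,1\}$ with $\chi_V\eta^j$ even, and write $V\ot\eta^j=V_g\ot\om^a$ for a newform $g$ of level prime to $5$. Let $B$ be the quotient module of $V_g$ given by Proposition \ref{branch}, and put $A=B\ot\om^a\eta^{-j}$. By Proposition \ref{parity}, the terms of (\ref{one}) with indices $j\pm1$ vanish. The other two terms are $s(B\ot\om^a)$ and $s(B\ot\om^{a+2})$, and each is at most one. Since $\om$ has order four, $a$ and $a+2$ are all the branches of their parity. So one of these two terms is zero by the choice of $B$, and (\ref{one}) follows.
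\end{proof}

\subsection{Division towers}

\begin{thm}\label{division}
Let $E/\Q$ be an elliptic curve with a rational $5$-isogeny and good reduction at $5$. Let $F$ be a finite abelian extension of $\Q$, and put $F_\infty=F(E[5^\infty])$. Then $X(E/F_\infty)$ is a torsion $\Z_5\ps{\Gal(F_\infty/F)}$-module.
\end{thm}

\begin{proof}
If the reduction were supersingular, $E[5]$ would be irreducible over $\Q_5$ by \cite[\S1.11]{Se}. So it is ordinary, and by modularity $V=T_5E\ot K$ is an Eisenstein representation. Put $A=E[5^\infty]\ot\Op$ and $\chi=\chi_V$. The character $\chi$ takes values in $\mathbb{F}_5^\times$.

The residual characters of $T_5E\ot\chi^{-1}$ are $1$ and $\eta=\om\chi^{-2}$. The character $\eta$ is odd, and $\eta^2=\om^2$ because $\chi^4=1$. It therefore cuts out a field $L$ as in Theorem \ref{admissible}(ii). Let $L_\infty$ be the field cut out by $T_5E\ot\chi^{-1}$. It contains $L$, and it contains $\Q^{\cyc}$ because the determinant is $\kappa\chi^{-2}$. The group $\Gal(L_\infty/L)\subseteq\mathrm{GL}_2(\Z_5)$ is unipotent modulo $5$, hence pro-$5$. It has no $5$-torsion, since $\mathrm{GL}_2(\Q_5)$ has none. By Theorem \ref{admissible}, $X(A\ot\theta/L_\infty)$ is torsion for every Dirichlet character $\theta$ that is at most tamely ramified at $5$.

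Choose $m$ so that $\Q(\mu_m)$ contains $F$, $\mu_5$ and the field cut out by $\chi$. Put
\[
 \F=L_\infty(\mu_m)=F_\infty(\mu_m),\qquad U=\Gal(\F/\Q(\mu_m)),\qquad\Delta=\Gal(\F/L_\infty).
\]
The group $U$ maps isomorphically onto open subgroups of $\Gal(L_\infty/L)$ and of $\Gal(F_\infty/F)$. The group $\Delta$ commutes with $U$ and embeds in $(\Z/m)^\times$. Every character of $\Delta$ extends to a Dirichlet character $\theta$ modulo $m$. We may take $\theta$ to be at most tamely ramified at $5$, because $\Delta$ acts trivially on $\Q^{\cyc}$. Choose one such $\theta$ for each character of $\Delta$, and consider the $U$-equivariant maps
\[
 \bigoplus_\theta S(A\ot\theta/L_\infty)\lra\bigoplus_\theta\big(S(A/\F)\ot\theta\big)^\Delta\lra S(A/\F).
\]
Both have cokernel killed by $|\Delta|$, the first by Lemma \ref{formal}(c) and the second by orthogonality of characters. Hence $X(A/\F)$ is torsion over $\Op\ps{U}$. By Lemma \ref{formal}(c) again, the cokernel of $X(A/\F)\to X(A/F_\infty)$ is killed by $[\F:F_\infty]$. So $X(A/F_\infty)\cong X(E/F_\infty)\ot\Op$ is torsion.
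\end{proof}

\begin{remark}
(1) Torsionness is a standing hypothesis in the Euler characteristic formula of Coates and Howson \cite{CH}, and in the theorem of Ochi and Venjakob \cite{OV} on the absence of pseudo-null submodules. For the curves of Theorem \ref{division}, this hypothesis can now be dropped.

(2) For a curve with a $7$-isogeny, the field $L$ has degree six. Three twists then escape the vanishing statement of Proposition \ref{parity}, and Proposition \ref{branch} disposes of at most one of them. By Remark \ref{sharp}, two elementary factors are already too many, so further arithmetic input would be needed.
\end{remark}

\section{Miscellaneous}\label{misc}

\subsection{Growth of Mordell--Weil ranks}

\begin{cor}
Let $E$ and $F$ be as in Theorem \ref{division}, and put $F_n=F(E[5^n])$. Then
\[
 \rank_{\Z}E(F_n)\leq\corank_{\Z_5}\Sel_{5^\infty}(E/F_n)=O(5^{3n}).
\]
\end{cor}

\begin{proof}
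No elliptic curve over $\Q$ with complex multiplication has a rational $5$-isogeny. So by \cite{Se}, $G_n=\Gal(F_\infty/F_n)$ is the full congruence subgroup of level $5^n$ in $\mathrm{GL}_2(\Z_5)$ for large $n$. These groups form the lower $5$-series of a uniform group of dimension four. The kernel of restriction from $\Sel_{5^\infty}(E/F_n)$ to $F_\infty$ lies in $H^1(G_n,E[5^\infty])$, which has bounded corank. It therefore suffices to bound the $\Z_5$-rank of $Y_{G_n}$, where $Y=X(E/F_\infty)/X(E/F_\infty)(5)$.

This rank is at most $\dim_{\mathbb{F}_5}(Y/5)_{G_n}$. By Theorem \ref{division} and (\ref{count}), the module $Y/5$ has $\mu$-invariant zero. The asymptotic formula \cite[Theorem 2.5.1]{Lim} then gives $\dim_{\mathbb{F}_5}(Y/5)_{G_n}=O(5^{3n})$.
\end{proof}

\subsection{The $\pi$-primary submodule and the $\M_H(G)$-property}

A module $M$ has the $\M_H(G)$-property of \cite{CFKSV} if $M/M(\pi)$ is finitely generated over $\Op\ps{H}$. We do not prove this property for our Selmer groups, but we can reduce it to an equality of $\mu$-invariants. For $G$ of dimension two, compare \cite[Lemma 5.1.1]{Lim}.

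\begin{prop}
In the situation of Theorem \ref{admissible}, let $A$ satisfy $(\ref{one})$. Then the elementary representation of $X(A/F_\infty)(\pi)$ is $\Op\ps{G}/\pi^m$ for some $m$ with $0\leq m\leq\mu_\Ga(X(A/L^{\cyc}))$. If $m=\mu_\Ga(X(A/L^{\cyc}))$, then $X(A/F_\infty)$ has the $\M_H(G)$-property.
\end{prop}

\begin{proof}
Write $M=X(A/F_\infty)$ and $R=\Op\ps{G}$. As in the proof of Theorem \ref{descent}, there is an exact sequence $0\to R/I\to M\to N\to0$, with $N$ as in Lemma \ref{small}. So $s_G(M)\leq1$ by (\ref{count}). Since $M$ is torsion, $I\neq0$. Write $I=\pi^mJ$ with $J\not\subseteq\pi R$, so that
\[
 0\lra R/J\stackrel{\pi^m}{\lra}R/I\lra R/\pi^m\lra0
\]
is exact. The module $(R/J)/\pi$ is a proper quotient of $k\ps{G}$, whence $\mu_G(R/J)=0$. As $\mu_G$ is additive on torsion modules, $\mu_G(M)=m$.

Let $\bar J$ be the image of $J$ in $\Op\ps{\Ga}$. By Lemmas \ref{small} and \ref{formal}(a),
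\[
 \mu_\Ga\big(X(A/L^{\cyc})\big)=\mu_\Ga\big(\Op\ps{\Ga}/\pi^m\bar J\big)=m+\mu_\Ga\big(\Op\ps{\Ga}/\bar J\big).
\]
This gives the inequality. If the last term is zero, then $R/J=\pi^m(R/I)$ is finitely generated over $\Op\ps{H}$ by Lemma \ref{small}. The same then holds for $\pi^mM$, and hence for $M/M(\pi)$, which is isomorphic to a quotient of $\pi^mM$.
\end{proof}

\end{document}
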